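\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\Sig}{\Sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{A superposition principle for Verlinde spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Chern--Simons theory for a compact simple group at large level,
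cyclotomic linear combinations of vectors of three-manifolds are again
vectors of three-manifolds, up to a scalar. If the group has a center,
the manifolds are required to be congruent. For $G_2$, $F_4$, $E_8$ and
$PSU(n)$ this determines exactly which lines in the Verlinde spaces come
from three-manifolds. For $SO(3)$ we also control the scalar: at prime
level, the vectors of three-manifolds form a finite union of congruence
classes in a lattice.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quantizing the moduli space of flat $G$-connections on a closed surface
$\Sig$ gives a vector space $V(\Sig)$, whose dimension was found by
Verlinde \cite{V}. Cutting $\Sig$ along a circle decomposes this space
into a finite sum indexed by the weights in an alcove. This
factorization property is due to Tsuchiya--Ueno--Yamada \cite{TUY}, and
Meinrenken--Woodward \cite{MW} derived its numerical form from the
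symplectic geometry of loop group actions. Factorization is part of the
three-dimensional field theory of Witten \cite{Wi} and
Reshetikhin--Turaev \cite{RT}, in which a three-manifold $M$ with
boundary $\Sig$ determines a vector $Z(M)\in V(\Sig)$. One thinks of
$Z(M)$ as the quantization of the Lagrangian of flat connections that
extend over $M$.

Which vectors arise in this way? In abelian theories they are very
special: Salton--Swingle--Walter \cite{SSW} identified them, on unions of
tori, with the stabilizer states. For non-abelian groups the results
known to us concern approximation, and the group $SO(3)$ at prime level.
Using the density theorem of Larsen--Wang \cite{LW}, Wong \cite{Wo}
showed that the invariants of closed manifolds are dense in $\C$, and
\cite{SSW} showed that every state on a union of tori can be approximated.
Approximation modulo primes was introduced by Masbaum--Reid \cite{MRe}
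and developed by Belletti--Detcherry \cite{BD} and
Detcherry--Godfard--Santharoubane \cite{DGS}. The last of these papers
realizes prescribed invariants of links modulo an unramified prime ideal.

In this paper we treat exact realization, for all simple groups. The
difficulty is that gluing produces tensor products and contractions of
vectors, while no evident operation on manifolds produces a sum. Our main
result, Theorem \ref{Main}, says that sums are realized nevertheless, once
the level exceeds a bound depending only on $G$. If $G$ has trivial
center, it follows that the lines spanned by three-manifolds are all the
points of a projective space over a cyclotomic field (Theorem \ref{Full}).
In particular every linear map between Verlinde spaces defined over that
field is a multiple of the operator of a cobordism. For $SO(3)$ a
different argument removes the scalar (Theorem \ref{Integral}).

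The idea of the proof is as follows. The products of $S^1$ with spheres
with holes realize the fusion rules, and mapping classes of the torus
realize dilations of the alcove. Intersecting the supports of the resulting
tensors, we cut out a set of exactly two weights $0,b$. On this set, with
the pair $(b,b)$ removed, the fusion rules say that $l=i+j$ for three
variables in $\{0,1\}$. Contraction with this tensor is addition. One then
obtains any linear combination of Wilson loops by switching the loops on
and off.

Several of the ingredients are borrowed. The dilations are the Galois
symmetries of Coste--Gannon \cite{CG}, which lie in the image of the
modular group by Bantay \cite{Ba} and Dong--Lin--Ng \cite{DLN}. Closing a
set of functions under products and summation is a standard device in
counting complexity, see \cite{BDGJM}. That copying and the relation
$l=i+j$ encode arithmetic was observed by Coecke--Kissinger--Merry--Roy
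\cite{CKMR}. Congruence of three-manifolds is due to Lackenby \cite{La}.
For $SO(3)$ we use Gilmer's lattices \cite{Gi}, the invertibility of
cabling (compare \cite{De}), and the usual method of producing elementary
matrices as commutators.

\section{Statement of results}

\subsection{The quantization functor}

Let $G$ be a compact, simple, simply connected Lie group, and normalize
the inner product so that long roots have squared length $2$. We denote
by $Q^\vee\subset Q\subset P$ the coroot, root and weight lattices, by $W$
the Weyl group, by $\Gamma$ the group of diagram automorphisms, and by
$\Alc$ the closed fundamental alcove. Let $\theta$ be the highest root,
$\rho$ the half-sum of the positive roots, $h=(\rho,\theta)+1$, and
$\ell\in\{1,2,3\}$ the ratio of the squared lengths of long and short
roots. The irreducible representation $V_\lambda$ has character
$\chi_\lambda$ and weight multiplicities $m_\lambda(\beta)$. At level $k$
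put
$$ I=P\cap k\Alc,\qquad \kappa=k+h,\qquad q=e^{2\pi i/\ell\kappa},
\qquad K=\Q(q). $$

We work with the Reshetikhin--Turaev theory $(V,Z)$ of the quantum group
category $\CC$ of $G$ at level $k$, and refer to \cite{BK,Tu} for its
standard properties. Manifolds are compact and oriented, and links are
framed and oriented. The vector $Z(M)$ is defined up to a root of unity,
which we call its phase.

The space $V(T^2)$ is the fusion algebra, with basis $e_\lambda$,
$\lambda\in I$, and structure constants $N_{\lambda\mu}^\nu$. Let $t_\mu$
be the element of the maximal torus on which a weight $\beta$ has the
value $t_\mu^\beta=e^{-2\pi i(\beta,\mu+\rho)/\kappa}$. The mapping class
group of the torus acts projectively through the matrices $S$ and
$T=\operatorname{diag}(\tau_\lambda)$, where
\begin{equation}\label{ST}
\begin{gathered}
S_{\lambda\mu}=S_{0\mu}\,\chi_\lambda(t_\mu),\qquad
S_{0\mu}^2=|P/\kappa Q^\vee|^{-1}\prod_{\text{roots }\alpha}(1-t_\mu^\alpha),\\
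\tau_\lambda=e^{\pi i(\lambda,\lambda+2\rho)/\kappa}.
\end{gathered}
\end{equation}
We write $d_\lambda=\chi_\lambda(t_0)>0$. For $\beta\in Q$ the number
$t_\mu^\beta=q^{-\ell(\beta,\mu+\rho)}$ is an integer power of $q$, so
$\chi_\lambda(t_\mu)\in K$ for $\lambda\in Q$.

A {\bf color} is an element of $V(T^2)$. A link $L\subset M$ with colored
components determines a vector $Z(M,L)\in V(\partial M)$. We use the same
phase for all links in $M$.

\subsection{Superposition}

\begin{definition}
A vector $v\in V(\Sig)$ is {\bf geometric} if $v=c\,Z(M)$ for some
$c\in\C^\times$ and some three-manifold $M$ whose boundary is identified
with $\Sig$. No link or graph is allowed in $M$.
\end{definition}

The surface may be disconnected, so the definition applies to operators
as well. We can always take $M$ connected, since forming the connected sum
of its components multiplies $Z(M)$ by a non-zero constant.

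Call a color {\bf neutral} if it is a $\Gamma$-invariant $K$-linear
combination of the $e_\lambda$ with $\lambda\in I\cap Q$. For connected
$M$ let $\mathcal{W}(M)\subset V(\partial M)$ be the $K$-span of the vectors
$Z(M,L)$, where $L$ runs over the links with neutral colors. Put $N_G=1$ if
$G$ has trivial center and $N_G=2|P/Q|$ otherwise. We say that $M'$ is
{\bf congruent} to $M$ if it is obtained by surgery on a framed link in
$M$, with all coefficients of the form $1/j$, $j\in N_G\Z$, relative to the
framing. If $N_G=1$, any two connected manifolds with the same boundary are
congruent, by the Lickorish--Wallace theorem.

\begin{theorem}[Superposition]\label{Main}
For every $G$ there is a number $k_0$ such that the following holds for all
$k\ge k_0$ and all connected three-manifolds $M$.
\begin{enumerate}
\item Every vector in $\mathcal{W}(M)$ is geometric.
\item Let $M_1,\dots,M_s$ be congruent to $M$. For a suitable choice of
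phases, the vector
$$ a_1Z(M_1)+\dots+a_sZ(M_s) $$
is geometric for all $a_1,\dots,a_s\in K$.
\end{enumerate}
\end{theorem}

Some restriction is needed when there is a center. Suppose that $G=SU(n)$
and $\gcd(n,k)=1$. Then $\CC$ is the product of the subcategory $\CC_0$ with
labels in $Q$ and the subcategory of invertible objects
\cite{MWe,Mu}. Accordingly $Z=Z_0\otimes Z'$, and every geometric vector is
a pure tensor. The factor $(V_0,Z_0)$ is the {\bf $PSU(n)$ theory}. Its
spaces carry an involution, charge conjugation, which reverses the
orientation of all links.

\begin{theorem}\label{Full}
Let $k$ be larger than a bound depending only on $G$, and let $\Sig$ be any
closed oriented surface.
\begin{enumerate}
\item If $G$ is $G_2$, $F_4$ or $E_8$, there is a $K$-form of $V(\Sig)$ such
that a non-zero vector is geometric if and only if it is proportional to a
vector in this form.
\item The same holds in the $PSU(n)$ theory, for a $K$-form of the subspace
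of $V_0(\Sig)$ fixed by charge conjugation.
\end{enumerate}
\end{theorem}

In case (1), the form on a union of tori is spanned by the vectors
$e_{\lambda_1}\otimes\dots\otimes e_{\lambda_n}$.

\subsection{An integral version}\label{IntStatement}

Let $r\ge5$ be odd, $\zeta$ a primitive $r$-th root of unity, and
$\OO=\Z[\zeta]$. In this subsection $(V,Z)$ is the $SO(3)$ theory of
\cite{BHMV}, defined by the Kauffman bracket at $A=-\zeta$. Let $\omega$ be
its surgery color, $U_\pm$ the values of the $\pm1$-framed unknots colored
by $\omega$, and $\Omega=\omega/U_+$. If $L(\Omega)$ denotes a link with all
components colored by $\Omega$, then $Z(M,L(\Omega))$ is the vector of the
manifold obtained by surgery on $L$, with a particular phase.

Fix a handlebody $H$ with boundary $\Sig$. The vectors of connected
three-manifolds with boundary $\Sig$, taken with these phases, form the set
$$ \GG(\Sig)=\{Z(H,L(\Omega)) : L\subset H\}. $$
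Let $\LL(\Sig)$ be the $\OO$-span of the vectors $Z(H,L(\Omega)\cup L')$,
where $L'$ is a further, uncolored link. For prime $r$ this is a lattice in
$V(\Sig)$ \cite{Gi}.

\begin{theorem}\label{Integral}
Let $d=(r-1)/2$ and $N=d(d-1)+1$.
\begin{enumerate}
\item Let $M$ be connected and let $s$ be an $\OO$-linear combination of
links in $M$. Then there is a link $L\subset M$ with
$$ Z(M,L(\Omega))=Z(M)+r^N Z(M,s). $$
\item If $r$ is prime, there is an $n$, depending on $r$ and $\Sig$, such
that $\GG(\Sig)$ is a union of cosets of $r^n\LL(\Sig)$ in $\LL(\Sig)$. One
of these cosets is $r^n\LL(\Sig)$.
\end{enumerate}
\end{theorem}

So finitely many congruences decide whether a vector of the lattice is the
vector of a three-manifold.

\begin{remark}
We do not compute $k_0$, and for general $G$ we have no control of the
scalar. For groups with a center, Theorem \ref{Main} does not describe all
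geometric vectors. Theorem \ref{Integral} does not list the cosets.
\end{remark}

\subsection{Two applications}

Let $G$ have trivial center and let $C\subset\Sig$ be a circle. The
projection onto the summand labeled $\mu$ in the factorization along $C$ is
the Wilson loop on $C$ with color
$\sum_\lambda S_{0\mu}\overline{S_{\lambda\mu}}\,e_\lambda$, which is neutral
by \eqref{ST}. By Theorem \ref{Main}, at large level each of these
projections, and each $K$-linear combination of them, is a multiple of the
operator of a cobordism.

For prime $r$, the Frohman--Kania-Bartoszy\'nska ideal of $M$ is the ideal of
$\OO[1/r]$ generated by the invariants of the closed manifolds containing
$M$ \cite{FKB,BD}. By Theorem \ref{Integral}(2), every vector and every
covector of $\LL(\Sig)[1/r]$ is realized by a manifold, up to a power of $r$.
The ideal is therefore generated by the coordinates of $Z(M)$. Since every
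ideal has two generators, every ideal occurs for some manifold with
connected boundary of any given positive genus.

\section{States on tori}

In this section and the next, ``large $k$'' refers to a bound that depends
only on $G$ and on the auxiliary data fixed beforehand.

\subsection{Geometric functions}

We call a function $f:I^n\to\C$ geometric if the vector
$$ \sum f(\lambda_1,\dots,\lambda_n)\,d_{\lambda_1}\cdots d_{\lambda_n}\,
e_{\lambda_1}\otimes\dots\otimes e_{\lambda_n}\in V(T^2)^{\otimes n} $$
is geometric.

\begin{lemma}\label{Closure}
The geometric functions are closed under permuting variables, under products
(in which variables may be shared), and under the summation
$f\mapsto\sum_\lambda d_\lambda^2f(\lambda,\cdot)$. They include
$$ 1,\qquad \delta_{\lambda0},\qquad \tau_\lambda,\qquad d_\lambda^{-2},
\qquad N_{\lambda\mu}^\nu/d_\lambda d_\mu d_\nu . $$
\end{lemma}

\begin{proof}
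Geometric vectors are closed under tensor products, under permutations, and
under the action of $S$ and $T$ on any factor. Gluing two boundary tori, in
the appropriate way, contracts two factors by the form
$(e_\lambda,e_\mu)=\delta_{\lambda\mu}$. The coordinates of the vector of
$S^1$ times a sphere with $n$ holes are the $n$-point fusion coefficients.
Applying $S$ to each factor and using the Verlinde formula, we see that
$$ \Delta_n=\sum_\lambda d_\lambda^{\,2-n}\,e_\lambda^{\otimes n} $$
is geometric. Contraction with two factors of $\Delta_3$ sets two variables
equal, and contraction with $\Delta_1$ is the weighted summation. The first
three functions come from $\Delta_1$, $e_0$ and $T\Delta_1$. The fourth comes
from $\Delta_2$ by setting its variables equal, and the last from the
three-holed sphere.
\end{proof}

A subset of $I^n$ is {\bf definable} if it is the support of a non-negative
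geometric function. By Lemma \ref{Closure}, definable sets are closed under
products, intersections and coordinate projections. They include $\{0\}$ and
$\{(\lambda,\mu,\nu):N_{\lambda\mu}^\nu\ne0\}$.

\subsection{Dilations of the alcove}

Write $[\xi]$ for the point of $\Alc$ in the orbit of $\xi$ under
$W\ltimes Q^\vee$. It depends continuously on $\xi$. Call a positive integer
$m$ {\bf admissible} if it is prime to $n_0=6|P/Q|\kappa$. If $n_0$ has $u$
prime factors, an interval of length $y$ contains at least $2^{-u}y-2^u$
integers prime to $n_0$, by inclusion and exclusion. Since
$2^u=O(n_0^\eps)$ for every $\eps>0$, every positive interval of length
$\kappa^{1/4}$ contains an admissible integer when $k$ is large.

We use the following result \cite{CG}, \cite[Theorem II]{DLN}. In a modular
category, a Galois automorphism changes the normalized matrix $S$ by a signed
permutation matrix, and this matrix is, up to a root of unity, the image of an
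element of $SL_2(\Z)$. Apply it to an automorphism that raises the relevant
roots of unity to an admissible power $m$. By \eqref{ST} the permutation
$\sigma_m$ of $I$ satisfies
$\chi_\lambda(t_{\sigma_m\mu})=\chi_\lambda(t_\mu^m)$ for all $\lambda\in I$.
For large $k$ this says that
\begin{equation}\label{Dilation}
(\sigma_m\mu+\rho)/\kappa=[\,m(\mu+\rho)/\kappa\,].
\end{equation}
The mapping cylinder gives a real geometric function supported on the graph
of $\sigma_m$. Squaring it shows that this graph is definable. Since $m$ is
odd, $2\rho\in Q$, and $W$ acts trivially on $P/Q$, the permutation
$\sigma_m$ preserves $I\cap Q$.

Let $|\cdot|$ be the norm whose unit ball is the convex hull of $W\rho$. For
dominant $\xi$ one has $|\xi|=\max_i\xi_i/\rho_i$, in coordinates with respect
to the simple roots. In particular $|\xi+s\rho|=|\xi|+s$ for $s\ge0$. The
weights of $V_\lambda$ have norm at most $|\lambda|$. For odd $n$, the weights
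of $V_{(n-1)\rho}$ are exactly the $\beta\in Q$ with $|\beta|\le n-1$.

We also need the standard bound
\begin{equation}\label{KW}
N_{\lambda\mu}^\nu\le m_\lambda(\nu-\mu).
\end{equation}
By the Kac--Walton formula it is an equality if $\mu+\rho+\beta$ lies in the
interior of $\kappa\Alc$ for every weight $\beta$ of $V_\lambda$.

\begin{lemma}\label{Bounded}
There is a constant $C$, depending only on $G$, with the following property.
Given $R\ge1$, for large $k$ there is a definable set $A\subset I\cap Q$ which
contains every dominant $\lambda\in Q$ with $|\lambda+\rho|\le R$, and on which
$|\lambda+\rho|\le CR$.
\end{lemma}

\begin{proof}
Choose $0<c<1$ such that $\rho+\xi$ is strictly dominant whenever $|\xi|\le c$.
Let $n=O(\kappa^{1/3})$ be admissible. Then $o=(n-1)\rho$ equals $\sigma_n0$, so
$$ D_n=\{\lambda: N_{\lambda o}^{o}\ne0\} $$
is definable. As $V_o$ is self-dual, $N_{\lambda o}^o=N_{oo}^\lambda$, and
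\eqref{KW} shows that the elements of $D_n$ lie in $Q$ and have norm at most
$2n$. Conversely, if $\lambda\in Q$ is dominant and $|\lambda|\le cn$, the
equality case gives $N_{\lambda o}^o=m_\lambda(0)\ne0$.

Choose admissible integers $m\sim\kappa^{1/3}$ and $n\sim(2R/c)\kappa^{1/3}$,
and put
$$ A=\{\lambda\in D_m:\sigma_m\lambda\in D_n\}. $$
For $\lambda\in D_m$ we have $|m(\lambda+\rho)|=O(\kappa^{2/3})$. Hence
$\sigma_m\lambda+\rho=m(\lambda+\rho)$ by \eqref{Dilation}, and
$|\sigma_m\lambda|=m|\lambda+\rho|-1$. The lemma follows with $C=5/c$.
\end{proof}

\begin{lemma}\label{Near}
Suppose that for each large $k$ we are given a definable set
$A\subset I\cap Q$, bounded independently of $k$. Fix real numbers
$\alpha,\alpha',t>0$, with $t\rho$ in the interior of $\Alc$. For
$(\lambda,\mu)\in A^2$ put
$$ x=[\alpha(\lambda+\rho)],\qquad y=[\alpha'(\mu+\rho)]. $$
For large $k$ there is a definable set $E\subset A^2$ such that
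\begin{enumerate}
\item $(\lambda,\mu)\notin E$ if $|x-y|>t$;
\item $(\lambda,\mu)\in E$ if $|x-y|<t$ and the closed ball of radius $t$ about
$x$ lies in the interior of $\Alc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose admissible $m,m',n$ whose ratios to $\kappa$ tend to $\alpha,\alpha',t$.
Then $o=\sigma_n0$ equals $(n-1)\rho$. Let $E$ be the set of pairs in $A^2$ with
$N_{o,\,\sigma_m\lambda}^{\sigma_{m'}\mu}\ne0$. By \eqref{Dilation}, the points
$(\sigma_m\lambda+\rho)/\kappa$ and $(\sigma_{m'}\mu+\rho)/\kappa$ tend to $x$
and $y$. So $\sigma_{m'}\mu-\sigma_m\lambda$ is an element of $Q$ of norm
$\kappa(|x-y|+o(1))$. For large $k$ it is a weight of $V_o$ in case (2), and is
not one in case (1). Now apply \eqref{KW}, which is an equality in case (2).
\end{proof}

\subsection{A set of two weights}

\begin{proposition}\label{Two}
There is a positive integer $B$, depending only on $G$, such that for
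$b=B\theta$ and large $k$ the following sets are definable:
$$ \{0,b\},\qquad \{b\},\qquad \{(0,0,0),\,(b,0,b),\,(0,b,b)\}. $$
\end{proposition}

\begin{proof}
Let $B\ge h$ and $B'=B+h-1$. Take $A$ from Lemma \ref{Bounded} with
$R=|b+\rho|$. Apply Lemma \ref{Near} with $\lambda=0$, with
$\alpha=\alpha'=1/B$, and with $t$ sufficiently small. It shows that the set of
$\mu\in A$ with $[(\mu+\rho)/B]=\rho/B$ is definable. The same holds for $B'$.
Hence
$$ A'=\{\mu\in A:\ \mu+\rho\in(W\rho+BQ^\vee)\cap(W\rho+B'Q^\vee)\} $$
is definable. It contains $0$, and it contains $b$ because
$b+\rho=\rho+B\theta=s_\theta\rho+B'\theta$.

Conversely let $\mu\in A'$, say $\mu+\rho=w\rho+B\beta=w'\rho+B'\beta'$. Since
$|\mu+\rho|\le C(B|\theta|+1)$, the vectors $\beta,\beta'$ are bounded
independently of $B$. So is
$$ B(\beta-\beta')=w'\rho-w\rho+(h-1)\beta'. $$
We fix $B$ so large that this forces $\beta=\beta'$. Then the affine map
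$\xi\mapsto w^{-1}w'\xi+w^{-1}\beta$ fixes $\rho/(h-1)$. This point lies in
$\Alc$, on the wall $(\xi,\theta)=1$ and on no other wall. Its stabilizer in
$W\ltimes Q^\vee$ therefore consists of the identity and
$\xi\mapsto s_\theta\xi+\theta$. Thus $w^{-1}\beta\in\{0,\theta\}$, and
$\mu+\rho$ is $w\rho$ or $w(\rho+b)$. Since it is dominant, $A'=\{0,b\}$.

Now apply Lemma \ref{Near} to $\{0,b\}$, writing $\lambda=ib$ and $\mu=jb$ with
$i,j\in\{0,1\}$. Let $\eps>0$ be small. For $\alpha=(1-\eps)/B$ and
$\alpha'=(1+\eps)/B$ we find
$$ x=\alpha\rho-i\eps\theta,\qquad y=\alpha'\rho+j\eps\theta,\qquad
|x-y|=\eps\big(2/B+(i+j)|\theta|\big). $$
Both points are close to the interior point $\rho/B$. Taking
$t=\eps(2/B+\frac32|\theta|)$ shows that $\{0,b\}^2\setminus\{(b,b)\}$ is
definable. Imposing also $\nu\in\{0,b\}$ and $N_{\lambda\mu}^\nu\ne0$ gives the
third set of the proposition.

Finally take $\mu=0$, $\alpha=(1-\eps^2)/B$ and $\alpha'=\alpha-\eps$. Then
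$x-y=\eps\rho-i\eps^2\theta$ is dominant. Its norm is $\eps$ for $i=0$, and is
smaller for $i=1$ because all coordinates of $\theta$ are positive. A value of
$t$ between the two norms defines $\{b\}$.
\end{proof}

\subsection{Addition}

From now on $b$ is fixed as in Proposition \ref{Two}.

\begin{proposition}\label{Bits}
For large $k$ and all $n$, every vector in $(Ke_0\oplus Ke_b)^{\otimes n}$ is
geometric.
\end{proposition}

\begin{proof}
We regard functions supported in $\{0,b\}^n$ as functions on $\{0,1\}^n$.
Since $\{0\}$ and $\{b\}$ are definable, fixing the value of a variable
preserves geometric functions. Let $F$ be the set of $x\in\C$ for which the
function $i\mapsto x^i$ is geometric, where $0^0=1$. It is closed under
products. It contains $0$, and it contains a positive number because
$\{0,b\}$ is definable. We show that $F$ is a field containing $K$.

Proposition \ref{Two} gives a geometric function $g(i,j,l)$ that is positive
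if $l=i+j$ and zero otherwise. Let $x\in F\setminus\{0\}$. Summing
$g(i,j,1)x^j$ over $j$, with the weight of Lemma \ref{Closure}, shows that
$c/x\in F$, where $c=g(1,0,1)/(d_b^2\,g(0,1,1))$. Hence $c=x\cdot(c/x)$ and
$1/x=c/(cx)$ lie in $F$, so $F\setminus\{0\}$ is a group.

In particular $1\in F$, and any geometric function can be restricted to
$\{0,b\}$. This gives $\tau_b\in F$ and $d_b^{\pm2}\in F$. Multiplying by
$d_b^{-2i}$ removes the weight, so we may now use ordinary sums over
$i\in\{0,1\}$. The functions $\sum_l g(i,0,l)$ and $\sum_l g(0,j,l)$ show that
the ratios of the three non-zero values of $g$ lie in $F$. Dividing them out,
we find that the characteristic function ${\bf 1}(l=i+j)$ is geometric. For
$x,y\in F$,
$$ \sum_{i,j}{\bf 1}(l=i+j)\,x^iy^j=(x+y)^l\qquad(l=0,1), $$
so $F$ is closed under addition. We have $\tau_b=q^a$, where
$a=\ell(b,b+2\rho)/2$ is a fixed positive integer. For large $k$ this root of
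unity has order $p>1$, and $-1=\tau_b+\dots+\tau_b^{p-1}\in F$. Thus $F$ is a
field.

Next, $d_b=D(q)$ with $D(z)=\sum_\beta m_b(\beta)z^{\ell(\beta,\rho)}$. The
coefficients of $D$ are non-negative. Those of $z^0$ and $z^1$ are positive,
since $0$ and all roots are weights of $V_b$. Hence $|D(\eta)|<D(1)$ for every
root of unity $\eta\ne1$. An automorphism of $K$ that fixes $\tau_b$ sends $q$
to $\eta q$ with $\eta^a=1$. As $q\to1$ when $k\to\infty$, for large $k$ it can
fix $d_b^2$ only if $\eta=1$. Therefore $K=\Q(\tau_b,d_b^2)\subset F$.

Finally let $f:\{0,1\}^n\to K$ be arbitrary. Composing copies of
${\bf 1}(l=i+j)$ shows that ${\bf 1}(l=s_1+\dots+s_m)$ is geometric for all
$m$. Introduce a variable $s_u\in\{0,1\}$ for each $u\in\{0,1\}^n$. Then
$$ f(i_1,\dots,i_n)=\sum_{(s_u)}{\bf 1}\Big(1=\sum_us_u\Big)\,
\prod_uf(u)^{s_u}\,\prod_{j=1}^n{\bf 1}\Big(i_j=\sum_{u:\,u_j=1}s_u\Big), $$
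so $f$ is geometric. Since $d_b\in K$, this proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{Main} and \ref{Full}}

We first pass from the single color $e_b$ to all neutral colors.

\begin{lemma}\label{Colors}
For large $k$, every neutral color is a $K$-linear combination of vectors of
links in the solid torus whose components are all colored by $e_b$.
\end{lemma}

\begin{proof}
For a color $x=\sum x_\lambda e_\lambda$ write
$x(t)=\sum x_\lambda\chi_\lambda(t)$. Let $U$ be the set of neutral colors for
which the assertion holds. It contains $e_0$ and $e_b$, and taking parallel
copies shows that it is a $K$-algebra. A meridian colored by $x$ acts on
$V(T^2)$ by $e_\mu\mapsto x(t_\mu)e_\mu$, and for $x\in U$ this operator
preserves $U$.

Put $\bar e_\lambda=\sum_{\mu\in\Gamma\lambda}e_\mu$. The ring
$\Q[Q]^{W\rtimes\Gamma}$ is finitely generated, and is spanned by the sums of
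the characters $\chi_\lambda$, $\lambda\in Q$, over $\Gamma$-orbits. The
homomorphism from the representation ring to the fusion ring sends
$\chi_\lambda$ to $e_\lambda$ for $\lambda\in I$. It is therefore enough to
show, for each fixed dominant $\lambda\in Q$, that $\bar e_\lambda\in U$ when
$k$ is large.

Since $V_b$ is a faithful self-dual representation of the adjoint group,
$V_\lambda$ occurs in some $V_b^{\otimes n}$. For large $k$ the element
$e_b^n\in U$ has the classical decomposition, supported on a fixed finite set
$Y$. Suppose that for each $\mu\in Y\setminus\Gamma\lambda$ there is an
$x\in U$ with $x(t_\mu)\ne x(t_\lambda)$. Encircling $e_b^n$ by all the colors
$x-x(t_\mu)e_0$ then leaves a non-zero multiple of $\bar e_\lambda$. Now
$\bar e_\nu(t_\mu)$ is the value at $z=q^{-1}$ of the Laurent polynomial
$$ p_{\nu,\mu}(z)=\sum_{\nu'\in\Gamma\nu}\sum_\beta
m_{\nu'}(\beta)\,z^{\ell(\beta,\mu+\rho)}, $$
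and two distinct Laurent polynomials have distinct values there for large $k$.
So for each $\mu\notin\Gamma\lambda$ we need a weight $\nu$ with
$p_{\nu,\mu}\ne p_{\nu,\lambda}$, for which $\bar e_\nu\in U$ is already known.

We first try $\nu=b$. List the weights $\beta_j$ of $V_b$ with multiplicity.
For a permutation $\pi$ of the list, let $X_\pi$ be the linear space of those
$\xi$ for which there is a $\xi'$ with $(\beta_{\pi j},\xi')=(\beta_j,\xi)$ for
all $j$. Call $\lambda$ generic if $\lambda+\rho$ lies in none of the $X_\pi$
that are proper subspaces. Suppose that $\lambda$ is generic and
$p_{b,\mu}=p_{b,\lambda}$. Then $\mu+\rho=g(\lambda+\rho)$ for a linear map $g$
whose transpose permutes the list. Such a map preserves
$\sum\beta_j\otimes\beta_j$, so it is orthogonal. It preserves the extreme
weights, and hence the long roots. It preserves $Q$, and hence the short roots,
which are the shortest non-zero vectors of $Q$. So $g\in W\rtimes\Gamma$, and
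$\mu\in\Gamma\lambda$ by dominance. This settles all generic $\lambda$.

For arbitrary $\lambda$ and $\mu\notin\Gamma\lambda$, choose a generic dominant
$\nu\in Q$ that is orthogonal to none of the vectors
$\gamma\mu-\gamma'\lambda$ with $\gamma,\gamma'\in\Gamma$. This excludes only
finitely many proper affine subspaces. The degree of $p_{\nu,\mu}$ is
$\ell\max_\gamma(\nu,\gamma\mu+\rho)$, so it differs from the degree of
$p_{\nu,\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(1) By Lemma \ref{Colors}, a vector $v\in\mathcal{W}(M)$ is a $K$-linear
combination of vectors $Z(M,L_j)$ with all components colored by $e_b$. Make
the links $L_j$ disjoint, and let $L$ be their union, with $n$ components. The
exterior of $L$ is a cobordism from $n$ tori to $\partial M$. Up to a phase,
its operator sends a tensor product of colors to the corresponding vector
$Z(M,L)$. Coloring a component by $e_0$ erases it, so $v$ is the image of an
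element of $(Ke_0\oplus Ke_b)^{\otimes n}$. By Proposition \ref{Bits} this
element is a multiple of the vector of a manifold. Gluing that manifold to the
exterior of $L$ shows that $v$ is geometric.

(2) Surgery with coefficient $1/j$ reglues a solid torus by the $j$-th power of
the Dehn twist along its longitude. Up to a phase and the sign of $j$, it
therefore amounts to coloring the knot by $w=ST^jS^{-1}e_0$, whose coordinates
are
$$ w_\lambda=\sum_{\mu\in I}S_{0\mu}^2\,\chi_\lambda(t_\mu)\,\tau_\mu^{\,j}. $$
By (1) it suffices to show that $w$ is neutral when $N_G$ divides $j$. It is
clearly $\Gamma$-invariant.

An element $z$ of the center permutes $I$, by multiplying the conjugacy class
of $t_\mu$ by $z$. Up to $W$, this replaces $\mu+\rho$ by
$\mu+\rho+\kappa\varpi$ for a coweight $\varpi$. It preserves $S_{0\mu}^2$. It
multiplies $\tau_\mu^j$ by
$\exp\pi ij\big(2(\varpi,\mu+\rho)+\kappa(\varpi,\varpi)\big)$, which is $1$
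because $|P/Q|\varpi\in Q^\vee$. It multiplies $\chi_\lambda(t_\mu)$ by
$z^\lambda$. Hence $w_\lambda=0$ for $\lambda\notin Q$.

Finally $\tau_\mu^j=q^{\ell j(\mu,\mu+2\rho)/2}$ is an integer power of $q$.
If the center is non-trivial this holds because $j\mu/2\in Q$. Otherwise it
holds because $\mu\in Q$ and $\ell(\mu,\mu)$ is even. So $w_\lambda\in K$ by
\eqref{ST}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Full}]
Let $M$ be a connected sum of handlebodies with boundary $\Sig$.

(1) Here $P=Q$, $\Gamma=1$ and $N_G=1$. By Theorem \ref{Main}, and the proof of
its second part, the geometric vectors are exactly the multiples of vectors in
$\mathcal{W}(M)$. By Proposition \ref{Span} in the appendix, $\mathcal{W}(M)$
spans $V(\Sig)$ over $\C$ and $\mathcal{W}(-M)$ spans the dual space. By Le
\cite{Le}, the invariant of a link in $S^3$ with labels in $Q$ lies in $\Z[q]$.
The surgery formula for the double of $M$ then shows that all pairings of
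$\mathcal{W}(M)$ with $\mathcal{W}(-M)$ lie in $cK$, for a single constant $c$.
It follows that $\mathcal{W}(M)$ is a $K$-form.

(2) Let $\mathcal{W}_0$ be the $K$-span of the vectors $Z_0(M,L)$ with neutral
colors. Then $\mathcal{W}(M)=\mathcal{W}_0\otimes Z'(M)$ and $Z'(M)\ne0$. By
Theorem \ref{Main}, every non-zero vector of $\mathcal{W}_0$ is geometric for
$Z_0$. Conversely every geometric vector is a multiple of one in
$\mathcal{W}_0$, because the surgery color
$\sum_{\lambda\in I\cap Q}d_\lambda e_\lambda$ of $\CC_0$ is neutral.

By Proposition \ref{SpanA}, the space $V_0(\Sig)$ and its dual are spanned by
knots with labels in $I\cap Q$. Reversing all components does not change the
invariant of a link in a closed manifold, so charge conjugation is well
defined. It fixes $\mathcal{W}_0$. Its fixed space is spanned by knots with the
neutral colors $e_\lambda+e_{\lambda^*}$, and hence by $\mathcal{W}_0$. The
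pairing argument of (1) shows that $\mathcal{W}_0$ is a $K$-form of this space.
\end{proof}

\section{Proof of Theorem \ref{Integral}}

We return to the notation of Section \ref{IntStatement}. Two linear
combinations of links in $M$ are identified if they have the same vector in
$V(\partial M)$. By the gluing axiom, such an identity remains valid when $M$ is
embedded in another manifold, away from any other links. A combination is
{\bf exact} if it equals $L(\Omega)$ for some link $L\subset M$. A disjoint
union of exact elements is exact.

\subsection{The solid torus}

Let $x$ be minus the core of the solid torus, and define $u_n$ by $u_0=0$,
$u_1=1$ and $xu_n=u_{n+1}+u_{n-1}$. Put
$[n]=(\zeta^{2n}-\zeta^{-2n})/(\zeta^2-\zeta^{-2})$. We recall the following
facts from \cite{BHMV}. In the algebra $V(T^2)$ one has $u_{n+r}=u_n=-u_{-n}$,
and $u_1,\dots,u_d$ is a basis. The twist acts by $Tu_n=\zeta^{n^2-1}u_n$, the
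Hopf link colored by $u_m,u_n$ has the value $[mn]$, and
$\omega=\sum_{n=1}^d[n]u_n$. The numbers $U_\pm$ lie in $\OO$ and satisfy
$U_+U_-=-r/(\zeta^2-\zeta^{-2})^2$, so they divide $r$. A meridian colored by
$\Omega$ acts as $U_-$ times the projection onto $u_1$. The number $[2]$ is a
unit of $\OO$.

\begin{lemma}\label{Inverse}
The element $x$ is invertible, and for some root of unity $\eta$ both $\eta x$
and $(\eta x)^{-1}$ are exact.
\end{lemma}

\begin{proof}
A Dehn twist is realized by surgery on a curve in a collar. So the elements
that are exact up to a root of unity are closed under the mapping class group
of the torus, as well as under products. By the Galois symmetry quoted in
Section 3, they are closed under $\sigma_a:u_n\mapsto u_{an}$ for
$a\in(\Z/r)^\times$. In particular they include $u_a$, and $x=u_2$.

Regard $u_n$ as the function $(w^n-w^{-n})/(w-w^{-1})$ of an $r$-th root of
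unity $w\ne1$. Then $(\sigma_2f)(w)=x(w)f(w^2)$. For $a=(r+1)/2$ we have
$u_a(w^2)=1/x(w)$, and therefore $\sigma_2(u_a^2)=x^{-1}$. Thus $\eta x$ and
$\eta'x^{-1}$ are exact for some roots of unity $\eta,\eta'$. Multiplying the
second by a power of their product $\eta\eta'$, we can take $\eta'=\eta^{-1}$.
\end{proof}

\subsection{Transvections}

\begin{proposition}\label{Transvection}
Let $a,b$ be disjoint framed knots in a connected three-manifold, and let
$\alpha\in r^{d(d-1)}\OO$. Then
$$ \emptyset+\alpha\,\big(a(\Omega)\cup b(x)\big) $$
is exact in a regular neighborhood of the union of $a$, $b$ and an arc joining
them.
\end{proposition}

\begin{proof}
The neighborhood can be identified with $F\times[0,1]$, where $F$ is a
one-holed torus, in such a way that $a$ and $b$ project to simple curves meeting
once and $a$ lies above $b$. By factorization along $\partial F$, a combination
of links in $F\times[0,1]$ is determined by its action on the spaces $V(F;c)$
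with boundary label $u_{2c+1}$, $0\le c\le d-1$.

Factorization along $a$ splits $V(F;c)$ into lines $V_n=V_{r-n}$, where $u_n$ is
the label of $a$ and $c<n<r-c$. In particular $\dim V(F;c)=d-c$. We set $V_c=0$.
Let $T$ be the twist along $a$, which acts on $V_n$ by $\zeta^{n^2-1}$. Let $X$
be the operator of $b(x)$. It is invertible by Lemma \ref{Inverse}, and
$XV_n\subset V_{n-1}+V_{n+1}$ by the fusion rules. For $1\le i\le d-c$ the spaces
$$ F_i=V_{c+1}+V_{c+3}+\dots+V_{c+2i-1},\qquad
F_i'=V_{c+2}+V_{c+4}+\dots+V_{c+2i} $$
have dimension $i$, because $n$ and $r-n$ have opposite parity. Hence
$XF_i=F_i'$. It follows that both $T$ and $T'=X^{-1}TX$ preserve the complete
flag $(F_i)$.

Let $\mathcal{U}$ be the commutator subgroup of the group generated by $T$ and
$T'$ on $\bigoplus_cV(F;c)$. It is unipotent and upper triangular on each
summand. For suitable roots of unity, the operators $(\eta X)^{\pm1}$ and
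$(\eta''T)^{\pm1}$ are exact. Since scalars cancel in commutators, every element
of $\mathcal{U}$ is exact.

On $V(F;0)=V(T^2)$ use the basis $f_i=u_{2i-1}$, $1\le i\le d$. From
$x^{-1}u_{2i}=f_i-f_{i-1}+\dots\pm f_1$ we obtain
$$ \zeta Tf_i=\zeta^{(2i-1)^2}f_i,\qquad
\zeta T'f_i=\zeta^{4i^2}f_i+\big(\zeta^{4(i-1)^2}-\zeta^{4i^2}\big)
(f_{i-1}-f_{i-2}+\cdots). $$
The entries in the positions $(i,i+1)$ define a homomorphism
$\mathcal{U}\to\OO^{d-1}$. Let $\Lambda$ be its image. Conjugation by $T$
multiplies the $i$-th entry by $\zeta^{-8i}$, and conjugation by $T'$ multiplies
it by $\zeta^{-8i-4}$. So $\Lambda$ is an $\OO$-module, and it is stable under
$D=\operatorname{diag}(\zeta^{-8i})$. The $i$-th entry of the commutator of $T$
and $T'$ is a unit times $(1-\zeta^{8i})(1-\zeta^{8i+4})$, which is non-zero for
$1\le i\le d-1$. Apply $\prod_{j\ne i}(D-\zeta^{-8j})$ to this vector. Every
non-zero number $1-\zeta^j$ divides $r$, so we find that
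$\Lambda\supset r^d\OO^{d-1}$.

Given $\alpha_1,\dots,\alpha_{d-1}\in r^d\OO$, choose $g_i\in\mathcal{U}$ whose
image has $\alpha_i$ in position $i$ and zero elsewhere. The iterated commutator
$[\cdots[g_1,g_2],\dots,g_{d-1}]$, which is just $g_1$ if $d=2$, acts on
$V(F;0)$ as $1+\alpha_1\cdots\alpha_{d-1}E_{1d}$. Here $E_{1d}$ is the matrix
unit. For $c\ge1$ it acts trivially, because $V(F;c)$ has dimension less than
$d$.

On the other hand, $a(\Omega)\cup b(x)$ acts as $X$ followed by $U_-$ times the
projection onto the label $u_1$. This is zero for $c\ge1$. For $c=0$ it is
$-U_-E_{1d}$, since $xf_i=u_{2i}+u_{2i-2}$ and $u_{2d}=-u_1$. Choosing
$\alpha_1\cdots\alpha_{d-1}=-U_-\alpha$ completes the proof.
\end{proof}

\subsection{Sums of links}

\begin{proof}[Proof of Theorem \ref{Integral}(1)]
We first reduce to knots. If a link $L_0$ has at least two components, bring
two of them together in a ball. In the Kauffman relation
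$L_+=AL_0+A^{-1}L_\infty$, both $L_+$ and $L_\infty$ have fewer components than
$L_0$. The empty link is a unit multiple of the unknot. Hence
$s=\sum_{i=1}^n\beta_i\,b_i(x)$ for disjoint knots $b_i$ and $\beta_i\in\OO$.

Move the knots so that each crosses a small ball in one vertical strand. Add to
their left a $0$-framed unknot $b_0$, which also has a vertical strand. Let
$a_1,\dots,a_n$ be nested $0$-framed circles in a horizontal plane, with $a_i$
surrounding the strands of $b_0,\dots,b_i$ and no others. Let $b_0'$ be a
distant $0$-framed unknot. Put $\alpha_i=r^N[2]^2\beta_i/U_-$, which lies in
$r^{d(d-1)}\OO$. By Lemma \ref{Inverse} and Proposition \ref{Transvection},
applied in disjoint neighborhoods, the element
$$ b_0(\eta x)\,\cup\,b_0'\big((\eta x)^{-1}\big)\,\cup\,
\bigcup_{i=1}^n\Big(\emptyset+\alpha_i\big(a_i(\Omega)\cup b_i(x)\big)\Big) $$
is exact.

Expand it as a sum over the subsets $J\subset\{1,\dots,n\}$. The factors $\eta$
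cancel, and $b_0'$ contributes $[2]^{-1}$. The term $J=\emptyset$ is the empty
link. Otherwise let $i=\min J$. The circle $a_i$ surrounds only the strands of
$b_0$ and $b_i$, so it can be removed at the cost of replacing these two strands
by $-U_-/[2]$ times a cup and a cap. If $J$ has a next element $j$, then $a_j$
now surrounds a single strand, and the term vanishes. If $J=\{i\}$, the two
knots merge into a knot isotopic to $b_i$, and the term is
$\alpha_iU_-[2]^{-2}\,b_i(x)=r^N\beta_i\,b_i(x)$. The sum is $\emptyset+r^Ns$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Integral}(2)]
Write $\LL=\LL(\Sig)$ and $\pi=1-\zeta$. The ideal $(r)$ is a power of the prime
ideal $(\pi)$. The module $\LL$ is finitely generated and projective
\cite{Gi,MRo}. By \cite{BHMV}, after inverting $r$ the links in any connected
manifold span the module of its boundary, and the pairings of the theory are
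perfect. Applying this to $\Sig\times[0,1]$, we find a $C$ such that every
element of $r^C\End_\OO(\LL)$ is given by an $\OO$-linear combination of links
in a collar of $\Sig$.

Let $v=Z(H,L(\Omega))\in\GG(\Sig)$, and let $\KK\subset\LL$ be the $\OO$-span of
the vectors $Z(H,L(\Omega)\cup L')$ with $L$ fixed. It contains $v$. By the facts
just quoted, it contains $r^j\LL$ for some $j$, and it is stable under
$r^C\End_\OO(\LL)$. Part (1), applied to the exterior of $L$, gives
\begin{equation}\label{Open}
v+r^N\KK\subset\GG(\Sig).
\end{equation}
The Hopf link colored by $\Omega$ and $\eta x$ has the value zero, so
$0\in\GG(\Sig)$. By \eqref{Open} there is an $m$ with $\pi^m\LL\subset\GG(\Sig)$.

Now suppose that $v\notin\pi^m\LL$. Let $\mathfrak c$ be the ideal generated by
the $\phi(\KK)$ for $\phi\in\Hom_\OO(\LL,\OO)$. It contains a power of $r$, so it
is a power of $(\pi)$. It is not contained in $(\pi^m)$, because $v\in\KK$. Hence
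$\pi^m\in\mathfrak c$. Applying operators of rank one to $\KK$ gives
$\KK\supset r^C\pi^m\LL$, and so $v+r^{N+C}\pi^m\LL\subset\GG(\Sig)$ by
\eqref{Open}. The same inclusion holds for $v\in\pi^m\LL$ by the choice of $m$.
This proves the theorem with $n=N+C+m$.
\end{proof}

\appendix

\section{Spanning by links}

For connected $M$, the space $V(\partial M)$ is spanned by colored ribbon graphs
in $M$ \cite{Tu}. We show that in the cases of Theorem \ref{Full} the vertices
can be removed.

\begin{proposition}\label{Span}
Let $G$ be $G_2$, $F_4$ or $E_8$, and let $k$ be larger than a bound depending
only on $G$. For every connected $M$, colored links in $M$ span $V(\partial M)$.
\end{proposition}

\begin{proof}
Recall that $\CC$ is the quotient of the category of tilting modules of the
quantum group by the negligible morphisms. We write $V_\lambda$ also for its
simple objects, and put $X=V_\theta$. This object is self-dual, and for large $k$
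the space $\Hom(1,X^{\otimes3})$ is spanned by one vertex $Y$. Call a morphism
between tensor powers of $X$ {\bf elementary} if it is a linear combination of
graphs with edges $X$ and vertices $Y$, together with closed loops of any color.
Since $S$ is invertible, the projection onto an isotypic component is given by an
encircling loop, and so is elementary. We claim that all morphisms are elementary.

First consider tensor powers of bounded degree. In the classical limit $Y$ is the
Lie bracket. By Schrijver's theorem \cite{Sc}, the tensors on a Euclidean space
obtained from the inner product and a given tensor by products, permutations and
contractions span the invariants of the orthogonal stabilizer of that tensor. For
the bracket this stabilizer is $\operatorname{Aut}(\mathfrak g)=G$. In bounded
degree and for large $k$, the morphism spaces of $\CC$ are those of the quantum
group and have the classical dimensions. The vertex, braiding and duality can be
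chosen to vary continuously with the quantum parameter near $1$. So graphs that
form a basis in the limit form a basis for large $k$, which proves the claim in
bounded degree.

For each fundamental weight $\omega_i$, choose an idempotent on a fixed tensor
power of $X$ with image $V_{\omega_i}$. For $\lambda=\sum\lambda_i\omega_i\in I$,
realize $V_\lambda$ as the top summand of
$\bigotimes_iV_{\omega_i}^{\otimes\lambda_i}$. It has multiplicity one there, so
its idempotent is elementary. We may therefore speak of elementary morphisms
between tensor products of the $V_\lambda$. If $\lambda+\mu\in I$, the inclusion
$\iota:V_{\lambda+\mu}\to V_\lambda\otimes V_\mu$ and the projection $p$ in the
other direction are elementary. Indeed, up to scalars they are composites of these
idempotents with a braid that reorders the factors, as one sees on the top weight
space.

Next consider $\Hom(V_\mu,V_\lambda\otimes X)$, where $\lambda,\mu\in I$ and
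$\mu-\lambda$ is a weight of $X$. Put
$$ \lambda'=\sum_i\min(\lambda_i,3)\,\omega_i,\qquad \nu=\lambda-\lambda',\qquad
\mu'=\mu-\nu. $$
These weights are dominant, because a root pairs with a coroot to at least $-3$.
The weights $\lambda',\mu'$ are bounded, so every
$f':V_{\mu'}\to V_{\lambda'}\otimes X$ is elementary. Hence so is
$$ f=(p\otimes1)\circ(1_{V_\nu}\otimes f')\circ\iota:\ V_\mu\to V_\lambda\otimes X. $$
We show that $f'\mapsto f$ is bijective, already for homomorphisms of quantum
group modules. On highest weight vectors,
$f'(v_{\mu'})=v_{\lambda'}\otimes y+\cdots$, where the omitted terms have lower
weight in the first factor. Since $V_{\lambda'}$ is simple, $y\ne0$ if $f'\ne0$.
The vector $f(v_\mu)$ has the leading term $v_\lambda\otimes y$, up to a non-zero
scalar. So the map is injective. As $V_\mu$ is a Weyl module and
$V_\lambda\otimes X$ is tilting, the dimension of the target is the classical
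multiplicity. By \cite{PRV} this is the dimension of the space of vectors of weight
$\mu-\lambda$ in $\mathfrak g_\C$ that are killed by all
$(\operatorname{ad}E_i)^{\lambda_i+1}$, where the $E_i$ are the simple root
vectors. Since $(\operatorname{ad}E_i)^4=0$, the source has the same dimension.

By semisimplicity, a morphism $V_\mu\to X^{\otimes n}$ in $\CC$ is a sum of
composites $V_\mu\to V_\lambda\otimes X\to X^{\otimes(n-1)}\otimes X$. By induction
on $n$ it is elementary. Taking $\mu=0$ and using duality proves the claim.

Every simple object is a summand of a tensor power of $X$. So $V(\partial M)$ is
spanned by trivalent graphs with edges $X$, together with colored links. Such a
graph has an even number of vertices, and since $M$ is connected we can bring them
together in pairs. A pair forms a morphism $X^{\otimes3}\to1\to X^{\otimes3}$. This
is a multiple of the projection onto the trivial isotypic component, so it can be
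replaced by three strands and an encircling loop. Only links remain.
\end{proof}

\begin{proposition}\label{SpanA}
In the $PSU(n)$ theory at level $k\ge2$, for every connected $M$, knots in $M$ with
labels in $I\cap Q$ span $V_0(\partial M)$.
\end{proposition}

\begin{proof}
Write the defining representation as $X\otimes J$, with $X\in\CC_0$ and $J$
invertible. Every simple object of $\CC_0$ is a summand of a tensor power of $X$. By
quantum Schur--Weyl duality \cite{Bl}, braids span $\End(X^{\otimes m})$. Given a
graph with edges $X$, bring all its coupons together into one. Each edge that meets
this coupon leaves it once and enters it once, so after an isotopy the coupon lies in
some $\End(X^{\otimes m})$. Hence links colored by $X$ span.

The braiding on $X\otimes X$ has two eigenvalues, with non-zero sum. Two parallel
strands are therefore a linear combination of the positive and the negative crossing.
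Applied to strands of different components, this lowers the number of components. The
empty link is a multiple of the unknot.
\end{proof}

\end{document}
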